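# The soundness of CLA11: a shorter proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The clarithmetic CLA11 is a scheme of number theories based on computability logic. Its parameters prescribe simultaneous bounds on amplitude, space and time. Japaridze showed that every proof in a regular instance of the scheme effectively yields a winning strategy obeying those bounds. We give a much shorter proof of this theorem in its full generality. The difficult case is the induction rule, where a long chain of strategies must be composed without room to store their plays and without knowledge of their running times. We describe the composition as one deterministic dialogue, and evaluate that dialogue by a two-clause recursion on the number of messages exchanged between neighbours.

## 1. Getting started

The system CLA11 was introduced in [5], on top of the logic CL12 of [3]. We follow the terminology of those papers and recall what we need below. Our goal is clause 3 of Theorem 2.6 of [5]. In it, $\mathcal A!$ is $\mathcal A$ together with all true elementary sentences, and an extended proof is one in which each use of Logical Consequence has a CL12-proof attached.

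**Theorem 1.1.** *Let $\mathbf{CLA11}^{\mathcal R}_{\mathcal A}$ be a regular theory. From any extended $\mathbf{CLA11}^{\mathcal R}_{\mathcal A!}$-proof of a sentence $X$ one can effectively construct an $\mathcal R$ tricomplexity solution of $X$.*

The only earlier proof known to us is [6], and no result of that paper is used here. Like [6], we take the case of Logical Consequence from [3]. The other two rules are treated from the definitions. Borrowed ideas are credited where they appear.

Fix a regular theory, and shorten "$\mathcal R$ tricomplexity solution" to **$\mathcal R$-solution**. We argue by induction on the given proof.

- True elementary sentences, including the Peano axioms, are solved by a machine that never moves.
- Solutions of the sentences of $\mathcal A$ are effectively available, as part of the definition of a regular theory.
- The three remaining axioms ask for the successor, the length and a given bit of a numeral. These are computable in linear amplitude, logarithmic space and polynomial time, which suffices by (R2) and (R3) below.

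The three rules of inference are the subjects of Theorems 2.1, 3.1 and 5.1, which therefore complete the proof.

### 1.1. Games and machines

A sentence is a game between the machine $\top$ and Environment $\bot$. A formula stands for its $\sqcap$-closure, so Environment begins by choosing constants for the free variables. Constants are binary numerals, $|c|$ is the size of $c$, and $|0|=0$.

A legal move resolves one occurrence of a choice operator that is not in the scope of another. It consists of the address of that occurrence, followed by a bit or by $\#c$ for a constant $c$. Thus a legal run has at most as many moves as the sentence has occurrences of choice operators, and legality never depends on the values of the constants.

Whoever makes the first illegal move loses. The run is then *illegal* for that player, and otherwise *legal* for that player. "Won" will mean won by $\top$. In $G\to G'$ the components are played in parallel, with the roles reversed in $G$. A legal run is won iff its part in $G'$ is won or its part in $G$, with labels reversed, is not won.

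Strategies are HPMs. An HPM is a deterministic Turing machine with a read-only run tape showing the current position, and a write-only buffer in which it assembles its next move. Environment may make any finite number of moves on any cycle. The *magnitude* of a legal move is the size of its constant, or $0$ if it has none. The *background* $\lambda$ is the greatest magnitude of Environment's moves so far.

An HPM runs in amplitude $\mathfrak a$, space $\mathfrak s$ and time $\mathfrak t$ if, throughout every $\bot$-legal play:

- its moves have magnitude at most $\mathfrak a(\lambda)$;
- the work space used so far is at most $\mathfrak s(\lambda)$;
- each of its moves comes within $\mathfrak t(\lambda)$ cycles of the latest move by either player, or of the start of the play.

An $\mathcal R$-solution wins every play and runs within such bounds, taken from the three components of $\mathcal R=(\mathcal R_{\rm amp},\mathcal R_{\rm space},\mathcal R_{\rm time})$. Only $\bot$-legal plays need to be examined.

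### 1.2. Small and feasible quantities

The components of $\mathcal R$ are classes of monotone bounds, closed under renaming and identifying variables. We write $\mathfrak b|\vec s|$ for $\mathfrak b(|s_1|,\dots,|s_j|)$. Regularity of $\mathcal R$ [5, Definition 2.2] means the following.

- **(R1)** For each bound $\mathfrak b$ in any component, an $\mathcal R$-solution of $\sqcup z\,(z=\mathfrak b|\vec s|)$ can be constructed effectively.
- **(R2)** The function $x$ is dominated by a bound in $\mathcal R_{\rm amp}$, the function $|x|$ by one in $\mathcal R_{\rm space}$, and each $x^i$ by one in $\mathcal R_{\rm time}$.
- **(R3)** Each component contains $0$ and is closed under successor and addition. $\mathcal R_{\rm time}$ is also closed under multiplication.
- **(R4)** Substituting bounds from $\mathcal R_{\rm amp}\cup\mathcal R_{\rm space}$ into a bound of any component gives a function dominated by a bound of that component.
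- **(R5)** Every triple of bounds from $\mathcal R$ is dominated by a triple $(\mathfrak a,\mathfrak s,\mathfrak t)$ from $\mathcal R$ with $|\mathfrak t|\le\mathfrak s\le\mathfrak a\le\mathfrak t$.

In each construction, $\ell$ will be the greatest size of the constants that Environment chooses at the beginning. Our machines wait for those constants using finite control only, so all their work is done with $\lambda\ge\ell$.

A quantity is **small** if it is at most $\mathfrak s(\ell)$ for some $\mathfrak s\in\mathcal R_{\rm space}$, and **feasible** if it is at most $\mathfrak t(\ell)$ for some $\mathfrak t\in\mathcal R_{\rm time}$. The bound may depend on the formulas and machines under discussion, but not on the play. We use three consequences of (R2)–(R5) freely.

1. Constants and sums of boundedly many small quantities are small. The number $\ell$ and all polynomials in feasible quantities are feasible.
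2. The binary length of a feasible number is small. Every small quantity is at most $\mathfrak a(\ell)$ for some $\mathfrak a\in\mathcal R_{\rm amp}$, and every such $\mathfrak a(\ell)$ is feasible.
3. The value of a bound at arguments not exceeding $\ell+{}$small is at most $\mathfrak b'(\ell)$, for some $\mathfrak b'$ in the same component.

A *transducer* is an ordinary deterministic Turing machine with read-only input and write-only output. Only its work tapes count towards space. The following fact is the usual way of composing space-bounded computations [1, Section 4.3].

**Fact 1.2.** *Suppose a string is produced from an input by a bounded number of successive runs of given transducers. Suppose each run takes space at most $\sigma$ and time at most $\theta$, and that the input and the intermediate strings have length at most $L$. Then one transducer, constructed without reference to $\sigma,\theta,L$, produces the string in space $O(\sigma+\log L)$ and time polynomial in $\theta+L$.*

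Indeed, the intermediate strings need not be stored. Each run keeps the position of its input head in binary, and obtains the scanned symbol by repeating the preceding run.

## 2. Soundness of Logical Consequence

**Theorem 2.1.** *From a CL12-proof of a sequent with antecedent $E_1,\dots,E_n$ and succedent $F$, all sentences of CLA11, and from HPMs $\mathcal N_1,\dots,\mathcal N_n$, one can effectively construct an HPM $\mathcal M$ that is an $\mathcal R$-solution of $F$ whenever each $\mathcal N_i$ is an $\mathcal R$-solution of $E_i$.*

*Proof.* For sentences of CLA11, whose only constant is $0$, Theorem 11.1 of [3] says that one can effectively construct from these data an $\mathcal M$ with the following property.

> Let $\mathfrak a,\mathfrak s,\mathfrak t$ be monotone functions with $\mathfrak a(x)\ge x$, $\mathfrak s(x)\ge\log x$ and $\mathfrak t(x)\ge\max(x,\mathfrak s(x))$. Suppose each $\mathcal N_i$ solves $E_i$ in amplitude $\mathfrak a$, space $\mathfrak s$ and time $\mathfrak t$. Then, for some numbers $b$ and $d$, $\mathcal M$ solves $F$ in amplitude $\mathfrak a^b(x)$, space $O(\mathfrak s(\mathfrak a^b(x)))$ and time $O(\mathfrak t(\mathfrak a^b(x))^d)$, where $\mathfrak a^b$ is the $b$th iterate of $\mathfrak a$.

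By (R2), (R3) and (R5), a common triple satisfying the hypothesis can be found in $\mathcal R$. By (R2)–(R4), the three resulting functions are dominated by bounds in the respective components. ∎

## 3. Soundness of Comprehension

**Theorem 3.1.** *From an application of $\mathcal R$-Comprehension and an HPM $\mathcal N$ one can effectively construct an HPM $\mathcal M$ that is an $\mathcal R$-solution of the conclusion whenever $\mathcal N$ is an $\mathcal R$-solution of the premise.*

The argument is essentially that of [6, Section 3]. To **consult** a machine on some constants is to simulate it, up to its first move, in the play where Environment chooses those constants at once and then stays silent. The imaginary run tape is not written out. We keep the position of its head in binary, and look up or generate the scanned symbol when it is needed.

Suppose the machine is an $\mathcal R$-solution, the constants have size at most $\ell+{}$small, and the machine replies with a move of small length. Then the consultation takes small space and feasible time. Consulting the machines of (R1) on numerals of the form $11\dots1$ gives:

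$$\begin{gathered}\textit{Any fixed bound from }\mathcal R\textit{ can be evaluated, at arguments not exceeding }\ell+\text{small},\\ \textit{in small space and feasible time.}\end{gathered}\tag{3.1}$$

The reply has small length here because the value is feasible.

*Proof of Theorem 3.1.* The application has the form

$$\frac{p(y)\sqcup\neg p(y)}{\sqcup x\,\bigl(|x|\le\mathfrak b|\vec s|\ \wedge\ \forall y<\mathfrak b|\vec s|\,(\mathit{Bit}(y,x)\leftrightarrow p(y))\bigr)},$$

with $p$ elementary and $\mathfrak b\in\mathcal R_{\rm amp}$. Once Environment has chosen its constants, $\mathcal M$ computes the value $m$ of $\mathfrak b|\vec s|$ and puts $\#$ in its buffer. For $y=m-1,\dots,0$ it consults $\mathcal N$ on $y$ and Environment's constants for the other variables of $p$. Since $\mathcal N$ wins, it must choose the true disjunct. $\mathcal M$ appends the corresponding bit to its buffer, omitting leading zeros. At the end it makes the move.

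This move wins, and its magnitude is at most $m\le\mathfrak b(\ell,\dots,\ell)$. As $m$ is feasible, the counter $y$ has small length and there are feasibly many consultations. They reuse the same small space. ∎

## 4. Delays, responders and clipping

This section prepares for the induction rule. We replace HPMs by functions on positions, and long moves by short ones.

The **status** of a position is one of the following, listed in increasing order:

$$\top\text{-illegal}\ <\ \text{legal and not won}\ <\ \text{legal and won}\ <\ \bot\text{-illegal}.$$

A position $\Theta$ is a **$\top$-delay** of $\Phi$ if each player makes the same sequence of moves in both, and every $\bot$-move that precedes a $\top$-move in $\Phi$ also precedes it in $\Theta$. Our first lemma is the familiar fact that games given by sentences are static [3, Section 3].

**Lemma 4.1.** *If $\Theta$ is a $\top$-delay of $\Phi$, then the status of $\Theta$ is at least that of $\Phi$.*

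*Proof.* It suffices to consider one exchange, from $\Phi=\langle\Gamma,\top\alpha,\bot\beta,\Delta\rangle$ to $\Theta=\langle\Gamma,\bot\beta,\top\alpha,\Delta\rangle$. If $\Gamma$ is illegal, the statuses agree, so assume it is legal. If $\top\alpha$ is illegal after $\Gamma$, then $\Phi$ has the lowest status. If $\bot\beta$ is illegal after $\Gamma$, then $\Theta$ has the highest. Otherwise the two moves resolve disjoint occurrences. Both orders are then legal and lead to the same game, so the statuses agree. ∎

Next we let an HPM face an adversary who never hesitates, as in [3, Section 11] and [6, Appendix B]. Let $\mathcal N$ be an $\mathcal R$-solution of a sentence $X$, and let $\Phi$ be a position with $j$ $\top$-moves. In the **prompt play** for $\Phi$, Environment makes exactly the $\bot$-moves of $\Phi$. Those preceded in $\Phi$ by exactly $i$ $\top$-moves are entered immediately after the $i$th move of $\mathcal N$, or at the very start if $i=0$.

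Let $f(\Phi)$ be the $(j+1)$th move of $\mathcal N$ in this play, or the symbol $\mathsf{pass}$ if there is no such move. We call $f$ the **responder** of $\mathcal N$. A position is **consistent** if it is legal in $X$ and each of its $\top$-moves is the value of $f$ on the segment preceding that move.

**Lemma 4.2.** *Let $\Phi$ be consistent, with $\bot$-moves of magnitude at most $\ell+{}$small.*

1. *If $f(\Phi)$ is a move $\alpha$, then $\langle\Phi,\top\alpha\rangle$ is consistent. If $f(\Phi)=\mathsf{pass}$, then $\Phi$ is won.*
2. *The string $\Phi$ has feasible length. A transducer constructed from $\mathcal N$ alone computes $f(\Phi)$ in small space. It takes feasible time whenever $f(\Phi)$ is a move.*

*Proof.* Let $\Phi'$ be the segment of $\Phi$ preceding one of its $\top$-moves. The prompt plays for $\Phi'$ and $\Phi$ coincide up to that move. By consistency and induction, the prompt play for $\Phi$ therefore begins by spelling $\Phi$. Environment makes no further moves, so the play is $\bot$-legal, and $\mathcal N$ wins it within its bounds. Hence a further move of $\mathcal N$ must be legal, and if there is none, $\Phi$ is won. This proves clause 1.

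The number of moves is bounded by a constant. So $\Phi$ has feasible length, and the $(j+1)$th move, if it exists, is made within feasibly many cycles of the start.

The transducer simulates the prompt play. Until the $(j+1)$th move, the run tape is an initial segment of the input $\Phi$. It is therefore enough to store the length of that segment and the state, work tapes and head positions of $\mathcal N$. These data take small space. The buffer is ignored, since $\mathcal N$ cannot read it.

Once all of $\Phi$ is visible, the data evolve deterministically in a finite set until $\mathcal N$ moves. Following Floyd's method of detecting cycles [8, Section 3.1], run two copies, one twice as fast as the other. If they meet before the faster one moves, output $\mathsf{pass}$. Otherwise $\mathcal N$ moves. In that case repeat the simulation, sending the symbols of the $(j+1)$th move to the output as they are produced. ∎

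A formula $F$ is **$\mathcal R_{\rm space}$-bounded** if all its choice quantifiers occur in the forms

$$\sqcap z\,(|z|\le\mathfrak b|\vec s|\to E)\qquad\text{or}\qquad\sqcup z\,(|z|\le\mathfrak b|\vec s|\wedge E),$$

where $\mathfrak b\in\mathcal R_{\rm space}$, and $z,\vec s$ are distinct variables not bound in $F$ by $\forall$ or $\exists$. Fix such an $F$. Let $D$ be its number of occurrences of choice operators, and let $\beta(m)$ be the sum of $\mathfrak b(m,\dots,m)$ over the bounds in its guards. Put

$$B_0=0,\qquad B_{i+1}=\beta(\ell+B_i),\qquad B=B_D.$$

Then $B_0\le B_1\le\dots\le B$. The number $B$ is small, and by (3.1) it is computable in small space and feasible time.

To **clip** a move is to cut its constant, if it is longer than $B+1$ bits, down to the first $B+1$ bits. This is a variant of the prudentization of [6, Section 4]. The extra bit keeps an oversized constant oversized.

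**Lemma 4.3.** *Give the free variables of $F$ values of size at most $\ell$. Clipping all moves of a position of the resulting game does not change its status.*

*Proof.* Legality does not depend on the values of constants, so only the winner of a legal run is in question. We use induction on subformulas $E$, with the following claim. Suppose $E$ lies in the scope of $i$ choice quantifiers, and their variables have values of size at most $B_i$. Then, for any values of the blindly quantified variables, clipping preserves the winner in $E$.

The only case that is not immediate is a choice quantifier for which a constant $c$ has been chosen. The bound in its guard has value at most $B_{i+1}\le B$. If $|c|\le B_{i+1}$, clipping leaves $c$ alone and the induction hypothesis applies. Otherwise both $c$ and its clipped form violate the guard, and the player who chose $c$ loses $E$ in both runs. ∎

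## 5. Soundness of Induction

**Theorem 5.1.** *From an application of $\mathcal R$-Induction and HPMs $\mathcal N,\mathcal K$ one can effectively construct an HPM $\mathcal M$ that is an $\mathcal R$-solution of the conclusion whenever $\mathcal N$ and $\mathcal K$ are $\mathcal R$-solutions of the two premises.*

The proof occupies this section. The application has the form

$$\frac{F(0)\qquad F(x)\to F(x')}{x\le\mathfrak b|\vec s|\to F(x)},$$

where $F$ is $\mathcal R_{\rm space}$-bounded and $\mathfrak b\in\mathcal R_{\rm time}$.

$\mathcal M$ waits until Environment has chosen constants $k$ for $x$, $\vec c$ for the other free variables of $F$, and $\vec d$ for $\vec s$. It computes $\mathfrak b|\vec d|$ by (3.1). If $k>\mathfrak b|\vec d|$, it wins by staying silent. So assume $k\le\mathfrak b|\vec d|$. Then $k$ is feasible, and numbers up to $k$ fit in small space.

Write $G_n$ for the game $F(n,\vec c)$. The antecedent of the conclusion is true and has no moves, so we identify the remaining game with $G_k$. Take $D$ and $B$ from Section 4, and let $\mathcal M$ compute $B$. Put

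$$H_0=G_0,\qquad H_n=G_{n-1}\to G_n\quad(1\le n\le k).$$

All moves of $H_0$ count as moves in the consequent.

*Proof idea.* As in [4, Section 3] and [6, Section 5], we let $\mathcal N$ play $H_0$, let $\mathcal K$ play each of $H_1,\dots,H_k$, and copy moves between neighbours. There are two obstacles. First, the $k+1$ positions do not fit in memory. We define their interaction without regard to space, and then show how to recompute its outcome. Second, $\mathcal M$ does not know how long to wait for a simulated machine. As in [6], it tries time budgets $1,2,4,\dots$ and remembers those that led to real moves.

### 5.1. Strategies with short moves

Fix $n\le k$. Let $f$ be the responder of $\mathcal N$ if $n=0$, and of $\mathcal K$ otherwise. Let $\Upsilon_n$ be the initial $\bot$-moves that bring the relevant premise down to $H_n$.

For a position $\Psi$ of $H_n$, build $\Psi^+$ by starting from $\Upsilon_n$ and going through $\Psi$ from left to right. Copy each $\bot$-move, and replace each $\top$-move by the value of $f$ on the position built so far. Let $g_n(\Psi)$ be the clipped form of $f(\Psi^+)$, or $\mathsf{pass}$ if $f(\Psi^+)=\mathsf{pass}$.

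Call $\Psi$ **good** (for $n$) if it is legal in $H_n$, all its moves are clipped, and each of its $\top$-moves is the value of $g_n$ on the preceding segment. We only use $g_n$ on good positions.

**Lemma 5.2.** *Let $\Psi$ be good for $n$.*

1. *If $g_n(\Psi)$ is a move $\alpha$, then $\langle\Psi,\top\alpha\rangle$ is good. If $g_n(\Psi)=\mathsf{pass}$, then $\Psi$ is won in $H_n$.*
2. *A transducer constructed from $F,\mathcal N,\mathcal K$ computes $g_n(\Psi)$ from $n,\vec c,B,\Psi$ in small space. It takes feasible time whenever $g_n(\Psi)$ is a move.*

*Proof.* By induction on the length of $\Psi$, the position $\Psi^+$ is consistent, and deleting $\Upsilon_n$ and clipping turns it into $\Psi$. At a $\top$-move this follows from goodness and Lemma 4.2(1). At a $\bot$-move it holds because clipping does not affect legality. The $\bot$-moves of $\Psi^+$ have magnitude at most $\max(\ell,B+1)$.

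Clause 1 now follows from Lemma 4.2(1), together with Lemma 4.3 applied to the components of $H_n$.

For clause 2, note that $\Psi$ has at most $2D$ moves. So $g_n(\Psi)$ is obtained by at most $2D+2$ transducer runs: one to write $\Upsilon_n$, one for each move of $\Psi$, and one for the result. Every use of $f$ before the last run returns a move. Apply Lemma 4.2(2) and Fact 1.2. ∎

Fix a feasible $T\ge1$ that bounds the running time of this transducer on good positions where it returns a move. Counting configurations also gives a bound $T^*\ge 1$ for its running time on *all* good positions, with $\log T^*$ small. The numbers $T$ and $T^*$ are used only in the analysis.

For a **budget** $\tau\in\{1,2,\dots,\infty\}$, let $g_n^\tau(\Psi)$ be $g_n(\Psi)$ if the transducer halts within $\tau$ steps. Otherwise let it be $\mathsf{pass}$, and say that the call is **cut off**. On good positions, $g_n^\tau=g_n$ whenever $\tau\ge T$.

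### 5.2. The dialogue

Imagine **cells** $0,\dots,k$ in a column, with a **user** on top. **Board** $n$ connects cell $n$ to the party above it. Board $-1$, below cell $0$, always stays empty.

Messages sent downwards are **questions** $(i,Q)$, where the number $i$ is the **phase** and $Q$ is a list of moves. Messages sent upwards are **answers**, which are lists of moves. Lists may be empty. The **run** of a board consists of the moves in its messages, in order, labelled $\bot$ in questions and $\top$ in answers.

The user follows a **script** $(Q_1,\tau_1),\dots,(Q_r,\tau_r)$. It puts the questions $(1,Q_1),\dots,(r,Q_r)$ on board $k$, waiting for an answer after each. The budgets $\tau_i$ are known to all cells.

Cell $n$ keeps a position $\Psi$ of $H_n$, initially empty. On receiving a question $(i,Q)$ it acts as follows. Moves are sent without the prefixes that mark antecedent and consequent.

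- **C1.** Append the moves of $Q$ to $\Psi$, as $\bot$-moves in the consequent.
- **C2.** As long as $g_n^{\tau_i}(\Psi)$ is a move, append it to $\Psi$ as a $\top$-move.
- **C3.** Let $Q'$ list the $\top$-moves in the antecedent that have not yet been sent. Suppose $n>0$, and either $Q'$ is nonempty or the cell has not yet asked a question of phase $i$. Then put $(i,Q')$ on board $n-1$ and wait for the answer. Append its moves to $\Psi$, as $\bot$-moves in the antecedent, and return to C2.
- **C4.** Otherwise, answer on board $n$ with the unsent $\top$-moves in the consequent, and wait for the next question.

Exactly one party is active at any time, so the script determines a single **dialogue**. On each board, questions and answers alternate and phases never decrease.

A script is **proper** if $1\le r\le D+1$ and each $Q_i$ is a list of clipped moves that, when posted, legally continues the run of board $k$ in $G_k$. Changing $\tau_r$ affects neither properness nor anything that precedes the last question. Put $e=4D+2$.

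**Lemma 5.3.** *For a proper script, the following hold.*

1. *The position of each cell is always good, and the run of each board $n\ge0$ is always legal in $G_n$.*
2. *Every question is answered. Each board receives at most $e$ messages, all of small length.*
3. *If $\tau_r=\infty$, the final run of board $k$ is won in $G_k$.*

*Proof.* A cell makes no moves while it waits, and it receives a message from a board only when it has no unsent moves for that board. Consequently, just after a cell posts on a board or appends a message from it, the corresponding component of its position equals the run of that board. For the antecedent, the labels are reversed.

Clause 1 follows by induction along the dialogue. Step C2 preserves goodness by Lemma 5.2(1). A message posted by a cell leaves the run of the board equal to a component of a legal position, and hence legal. For the user's messages, properness gives the same conclusion. The recipient's position stays legal because one component becomes that run and the other is unchanged. All moves involved are clipped.

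For clause 2, consider a board below $k$. Each question on it either contains a move or is the first of its phase. So there are at most $D+r\le2D+1$ questions, and the same bound holds on board $k$. Each message contains at most $D$ clipped moves. The loop C2 ends after at most $2D$ moves, so an active cell always sends a message. Hence the dialogue ends, and it can end only with the user holding the last answer. Every question has then been answered.

For clause 3, we show by induction on $n$ that whenever cell $n$ answers a question of phase $r$, the run of board $n$ is won in $G_n$. At such a moment $g_n(\Psi)=\mathsf{pass}$, so $\Psi$ is won in $H_n$. This settles $n=0$.

For $n>0$, the test in C3 has just failed. Thus all moves in the antecedent have been sent, and the latest question on board $n-1$ has phase $r$ and has been answered. By the induction hypothesis, the run of that board is won in $G_{n-1}$. Since $\Psi$ is won in $G_{n-1}\to G_n$, its consequent is won in $G_n$. ∎

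### 5.3. The procedure EXTEND

Fix a proper script. The **history** of a board is the sequence of all messages it receives in the dialogue, much like a crossing sequence in the sense of Hennie [2]. A **record** consists of a board number and an initial segment of that board's history. Its **length** is its number of messages. By Lemma 5.3, a record fits in small space.

A **frame** is a pair $(L,U)$ of records such that $L$ has even length, $U$ has odd length, and $L$ lies on a lower board than $U$. Thus $L$ is empty or ends with an answer, and $U$ ends with a question.

For a frame on adjacent boards $n-1$ and $n$, the procedure $\mathrm{STEP}(L,U)$ replays cell $n$ from the beginning. It supplies the questions of $U$ and the answers of $L$ as the cell asks for them. It stops when the cell sends a message that goes beyond the end of $L$ or of $U$, and returns that record lengthened by the message.

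The replay never lacks an input. The first question is in $U$. Every question in $L$ is followed there by its answer, and every answer in $U$ is followed there by the next question. The cell is deterministic and waits on only one board at a time, so the replay reproduces its behaviour in the dialogue. This is the determinacy principle of Kahn's networks [7]. The replay stops at the latest when the cell answers the last question of $U$.

Hence STEP returns a record. It makes boundedly many calls to the functions $g_n^{\tau_i}$, all on good positions.

For arbitrary frames we use the following recursion.

> **$\mathrm{EXTEND}_0(L,U)$.** If the boards of $L$ and $U$ are adjacent, return $\mathrm{STEP}(L,U)$. Otherwise return the empty record of the board just below that of $U$.
>
> **$\mathrm{EXTEND}_{j+1}(L,U)$.** Repeat the following. Compute $W=\mathrm{EXTEND}_j(L,U)$. If $W$ lies on the board of $L$ or of $U$, return $W$. Otherwise replace $L$ by $W$ if $j$ is even, and replace $U$ by $W$ if $j$ is odd.

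**Lemma 5.4.** *On any frame $(L,U)$, the procedure $\mathrm{EXTEND}_j$ returns a record that either*

1. *is $L$ or $U$ lengthened by one message, or*
2. *has length $j$ and lies on a board strictly between those of $L$ and $U$.*

*It makes at most $(k+1)^j$ calls to $\mathrm{EXTEND}_0$, and stores $O(j+1)$ records at a time.*

*Proof.* The case $j=0$ follows from the properties of STEP. Assume the lemma for $j$.

Each replacement in $\mathrm{EXTEND}_{j+1}$ installs a record of length $j$ lying strictly between the current two. By the choice of parity, the result is again a frame, and its boards are closer together. Their initial distance is at most $k+1$, so the loop ends within $k+1$ iterations.

The returned $W$ lengthens the current $L$ or $U$ by one message. If that record is one of the original arguments, alternative 1 holds. Otherwise it was installed by a replacement. It then has length $j$ and lies strictly between the original arguments, so $W$ satisfies alternative 2 for $j+1$.

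Each level of the recursion stores only $L$, $U$ and $W$. ∎

**Corollary 5.5.** *Given a proper script with finite budgets, and the answers to all its questions but the last, one can compute the last answer. If $\tau$ is the largest budget, the space needed is small${}+O(\log\tau)$, and the time is polynomial in $\tau$ and a feasible quantity.*

*Proof.* Let $L$ be the empty record of board $-1$. Let $U$ be the record of board $k$ ending with the last question. Run $\mathrm{EXTEND}_{e+1}(L,U)$. No record has length $e+1$, and $L$ cannot be lengthened. So the result is $U$ followed by the required answer.

Since $e$ is a constant and $k$ is feasible, the computation stores boundedly many records and makes feasibly many calls to the functions $g_n^{\tau_i}$. Each call is a simulation of at most $\tau$ steps of the transducer of Lemma 5.2, with $\vec c$ read from the run tape. ∎

### 5.4. The procedure MAIN

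We can now finish the description of $\mathcal M$. It stores a list of **committed rounds** $(Q_i,\tau_i,A_i)$ for $i<r$, starting with $r=1$, and proceeds as follows.

- **M1.** Read the run tape. Let $Q_r$ list the clipped forms of Environment's moves in $G_k$ that are not accounted for by $Q_1,\dots,Q_{r-1}$. Set $\tau_r=1$.
- **M2.** Using Corollary 5.5, compute the last answer $A_r$ for the script $(Q_1,\tau_1),\dots,(Q_r,\tau_r)$. Note whether any call made by a cell in phase $r$ is cut off.
- **M3.** If $A_r$ is nonempty, commit this round, make its moves in the real play, and go to M1 with $r$ increased by one.
- **M4.** If $A_r$ is empty and a cut-off was noted, double $\tau_r$ and go to M2. If it is empty and no cut-off was noted, become idle.

After each computation step of M2 and M4, and repeatedly while idle, $\mathcal M$ **polls** its run tape. If it finds a $\bot$-move that was not read in M1, it abandons the uncommitted round and goes to M1.

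Earlier answers do not depend on later items of a script. So the committed $A_i$ are the answers that Corollary 5.5 requires.

The program of $\mathcal M$ is built from the given application, $\mathcal N$, $\mathcal K$ and finitely many machines supplied by (R1). It mentions no complexity bounds for any of them, so the construction is effective.

### 5.5. $\mathcal M$ wins the conclusion

Fix a $\bot$-legal play, and let

$$V=\langle\bot Q_1,\top A_1,\dots,\bot Q_{r-1},\top A_{r-1}\rangle$$

be the position formed by the rounds committed so far.

**Lemma 5.6.** *Every script used by $\mathcal M$ is proper, and the real position is always legal.*

*Proof.* Suppose the scripts used so far are proper. Then $V$ is a run of board $k$, so it is legal. Each committed round contains a move, so $r\le D+1$.

Let $V'$ be the initial segment of $V$ ending with the last move that $\mathcal M$ has actually made, or the empty position if it has made none. Let $Q$ list the clipped forms of Environment's real moves not included in $V'$. The moves of $A_i$ are made only after $Q_1,\dots,Q_i$ have been read. So the clipped real position is a $\top$-delay of $\langle V',\bot Q\rangle$.

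The clipped real position is $\bot$-legal, and $\langle V',\bot Q\rangle$ is $\top$-legal. By Lemma 4.1 both are legal, and hence so is the real position. When M1 is executed we have $V'=V$ and $Q=Q_r$, so the new script is proper. Doubling $\tau_r$ keeps it proper. ∎

The real run of $G_k$ thus has at most $D$ moves. Each return to M1 is caused by a new move, so M1 is executed a last time. After that, $Q_r$ accounts for all of Environment's remaining moves, and no round is committed. The budget is doubled only while $\tau_r<T^*$, so $\mathcal M$ eventually becomes idle.

In the last execution of M2, no call of phase $r$ was cut off. That execution would therefore have been identical with $\tau_r=\infty$. Lemma 5.4 applies equally to the script with $\tau_r=\infty$, so this script also has an empty last answer. By Lemma 5.3(3), $\langle V,\bot Q_r\rangle$ is won in $G_k$.

The clipped real run is a $\top$-delay of this position. By Lemmas 4.1 and 4.3, $\mathcal M$ wins.

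### 5.6. $\mathcal M$ meets the three bounds

We first dispose of the run tape. At background $\lambda\ge\ell$ its length is $O(\lambda+B+1)$. Scanning it, and saving and restoring the position of its head, therefore cost space and time within bounds from $\mathcal R$ evaluated at $\lambda$. Since bounds are monotone, we may read "small" and "feasible" below with $\lambda$ in place of $\ell$.

**Amplitude.** Every move of $\mathcal M$ is clipped, so its magnitude is at most the small number $B+1$.

**Space.** A budget is doubled only after a cut-off, so all budgets are less than $2T^*$ and have small length. The boundedly many committed rounds thus take small space. By Corollary 5.5, so does M2.

**Time.** We claim that every committed budget is less than $2T$. For $\tau_r\ge T$ we have $g_n^{\tau_r}=g_n$ on good positions, so the dialogue no longer depends on $\tau_r$. If the answer is empty for the first power of two that is at least $T$, it therefore stays empty until M1 is next executed. This proves the claim.

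Consider a move of $\mathcal M$, and the latest execution of M1 before it. Between the two, M2 is executed at most $\log_2(2T)+1$ times, with all budgets below $2T$. By Corollary 5.5 this takes feasible time, and polling multiplies that time by a feasible factor. Writing the moves of the answer also takes feasible time.

That execution of M1 itself began within feasible time after a move. This was Environment's last initial choice, or a move of $\mathcal M$, or a move of Environment detected by polling. Hence the move under consideration comes within feasible time of the latest move by either player.

So $\mathcal M$ is an $\mathcal R$-solution of the conclusion. This proves Theorem 5.1, and with it Theorem 1.1. ∎

## 6. Final remarks

The idea of saving space by keeping a few histories of different lengths and recomputing the others is Japaridze's. It underlies the aggregations of [4] and [6], and EXTEND can be viewed as a recursive reorganization of them.

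The simplification comes from defining the dialogue before computing anything about it. Every stored history is then a prefix of a fixed sequence, so recomputed histories agree automatically, and the game is analysed only once, in Lemma 5.3. The short induction of Lemma 5.4 takes the place of the rank function and of the analysis of transient iterations, birthtimes and saturated triples in [6].

Three smaller changes remove most of what remains:

- Simulated machines meet only legal adversaries, so they need not be made to behave well in illegal plays, as is done in [6, Appendix A].
- Responders are ordinary functions, so Fact 1.2 replaces the simulation of [6, Appendix B].
- Doubling stops when no call is cut off, so no explicit bound on waiting times has to be computed.
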